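\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tM}{\tilde M}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ax}{\operatorname{Ax}}

\begin{document}

\title[Meridian pairs and checkerboard trees]
{Meridian pairs of hyperbolic $2$-bridge links\\ and checkerboard trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32, Secondary 57K10, 20E08}
\keywords{two-bridge link, alternating link, parabolic transformation, action on a tree}

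\begin{abstract}
We present a short elementary proof of Agol's theorem that,
apart from the upper and lower meridian pairs,
two non-commuting meridians of a hyperbolic $2$-bridge link
always generate a free, geometrically finite Kleinian group.
The companion theorem for hyperbolic alternating links is proved along the way.
The argument takes place in the two trees dual to the checkerboard surfaces,
and it needs neither CAT(0) geometry nor quasi-fuchsian surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Adams~\cite[Theorem~4.3]{Adams96},
a finite volume hyperbolic $3$-manifold whose group is generated by two parabolic elements
is a $2$-bridge link complement, and the two generators are meridians.
Each $2$-bridge link group has two evident generating pairs of this kind,
the {\it upper} and {\it lower meridian pairs}.
In the course of his classification of
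non-free Kleinian groups with two parabolic generators,
Agol showed that all other meridian pairs behave quite differently.
(The terminology is recalled in Section~\ref{sec:reformulation}.)

\begin{theorem}[Agol~\cite{Agol}]
\label{thm:main}
Let $\{\mu_1,\mu_2\}$ be a non-commuting meridian pair
of a hyperbolic $2$-bridge link $L\subset S^3$.
Unless it is equivalent to the upper or the lower meridian pair,
the Kleinian group $\langle\mu_1,\mu_2\rangle$
is free of rank $2$ and geometrically finite.
\end{theorem}

Agol's proof was written out in full by Sakai-Sakuma~\cite[Theorem~1.2]{SS}.
It is a ping-pong argument on the sphere at infinity,
played with disks bounded by the limit circles of the checkerboard surfaces.
To have these disks, one must know that the surfaces are quasi-fuchsian~\cite{Adams07}.
Their positions are then determined case by case
from the CAT(0) geometry of a cubed decomposition.
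Finally, one locates a further disk in the domain of discontinuity,
so that a theorem of Maskit-Swarup~\cite{MS} gives geometric finiteness.
The conclusion can also be reached from the classification theorems
of~\cite{AOPSY} and~\cite{ALSS},
combined with the determination of the manifolds covered by $2$-bridge link complements,
the tameness theorem and the covering theorem.
This much heavier route leads to a statement about arbitrary hyperbolic $3$-manifolds
\cite[Theorem~1.3]{SS}, which we do not treat.

The aim of this paper is to prove Theorem~\ref{thm:main}
by playing ping-pong on the two trees dual to the checkerboard surfaces.
A meridian acts on each tree as a translation.
If the axes of two meridians share no edge in one of the trees,
then the meridians generate a free group,
and the same ping-pong gives a linear distance estimate
which implies geometric finiteness (Proposition~\ref{prop:ping-pong}).
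If the axes share an edge in both trees,
then these two edges are lifts of the black and the white surface,
and their intersection is a crossing arc that represents the pair.
For a $2$-bridge link, the crossing arcs other than the two tunnels
are then dealt with by a trace identity.
Apart from textbook facts on link diagrams, fundamental groups and $\HH^3$,
we quote only the Beardon-Maskit characterization of geometric finiteness.

Several ideas come from earlier work.
The use of the checkerboard surfaces for ping-pong,
the reduction to crossing arcs,
and the replacement of an inner crossing arc by an arc across a region
are due to Agol (see~\cite[Section~9]{SS}).
The last step is done there by flypes;
the trace identity which takes their place expresses
the familiar symmetry behind mutation (cf.~Ruberman~\cite{Ruberman}).
Proposition~\ref{prop:walls} is known (cf.~\cite[Proposition~6.6]{SS}).
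Our proof of it, by immersions of graphs~\cite{Stallings},
follows Wise's way of splitting the Dehn complex~\cite{Wise}
(see Bering-Futer~\cite[Propositions~2.7 and~3.6]{BF}),
and the $\pi_1$-injectivity obtained in it goes back to Aumann~\cite{Aumann}.
Ping-pong on trees is classical (cf.~Culler-Morgan~\cite{CM}).
Proposition~\ref{prop:gf} is a special case of Hruska~\cite[Corollary~1.6]{Hruska};
we prove it directly, by an estimate in the manner of Floyd~\cite{Floyd}.
Our contribution is the observation that the two trees suffice for the whole theorem.

\medskip
The sections are arranged in the following way.
In Section~\ref{sec:reformulation}, we restate Theorem~\ref{thm:main}
in terms of proper paths, together with its companion for alternating links.
In Section~\ref{sec:trees}, we construct the two trees.
In Section~\ref{sec:gf}, we prove the criterion for geometric finiteness.
In Section~\ref{sec:action}, we find the axes of the meridians and play ping-pong.
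In Section~\ref{sec:proof}, we deduce the theorems.

\section{Reformulation of Theorem~\ref{thm:main} by proper paths}
\label{sec:reformulation}

Throughout, $L\subset S^3$ is a hyperbolic link with exterior $M$,
and the link group $G=\pi_1(M)$ is regarded as a Kleinian group.
Let $p:\tM\to M$ be the universal covering.
We identify $\tM$ with the complement in $\HH^3$ of a $G$-invariant,
locally finite family of open horoballs with disjoint closures.
The components of $\partial\tM$ are called the {\it peripheral planes}.

A {\it meridian} is an element of $G$ in the free homotopy class of
a meridional loop on $\partial M$, with either orientation.
Two {\it meridian pairs}, that is, unordered pairs of meridians, are {\it equivalent}
if they differ by simultaneous conjugation and by inverting some of their members.
A meridian $\mu$ preserves exactly one peripheral plane, $H(\mu)$,
and $\mu^{\pm1}$ are the only meridians preserving that plane.
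Two meridians commute if and only if their planes coincide.

A proper path in $M$ {\it represents} the pair $\{\mu_1,\mu_2\}$
if it has a lift joining $H(\mu_1)$ and $H(\mu_2)$,
and it is {\it essential} if these planes are distinct.
Since $\tM$ is simply connected,
this matches the proper homotopy classes of unoriented proper paths
with the equivalence classes of meridian pairs.
The upper and lower meridian pairs of a $2$-bridge link are those represented by
the {\it upper} and {\it lower tunnels},
the horizontal arcs joining the two maxima and the two minima of a $4$-plat, respectively.

For brevity, we call a meridian pair {\it good}
if it is a free basis of a geometrically finite Kleinian group of rank $2$.
This depends only on the equivalence class,
so we may speak of good proper paths as well.
Theorem~\ref{thm:main} now reads as follows.

\begin{theorem}
\label{thm:2-bridge}
If $L$ is a hyperbolic $2$-bridge link,
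then every essential proper path in $M$ is good
or is properly homotopic to the upper or the lower tunnel.
\end{theorem}

We derive it from the next theorem,
also due to Agol (see~\cite[Theorem~2.2]{SS}).
A diagram with at least one crossing is {\it prime}
if no simple loop meeting it transversely in two points has crossings on both sides.
The {\it crossing arc} at a crossing is the vertical proper arc in $M$
between the two strands.

\begin{theorem}
\label{thm:alternating}
If $D$ is a prime alternating diagram of a hyperbolic link $L$,
then every essential proper path in $M$ is good
or is properly homotopic to a crossing arc of $D$.
\end{theorem}

\section{Checkerboard surfaces and their dual trees}
\label{sec:trees}

{\it From now on, $D\subset S^2$ is a prime alternating diagram of $L$.}
As $L$ is hyperbolic, $D$ is a connected $4$-valent graph with at least two vertices.
No region of $D$ has two corners at the same vertex,
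and no two regions share two edges,
because either configuration would give a loop violating primeness.
In particular, each region is an embedded polygon with at least two vertices.

We recall the standard picture of the checkerboard surfaces
(see~\cite{Menasco}, \cite[Chapter~11]{Purcell}).
Color the regions alternately black and white.
The regions of one color, joined by half-twisted bands at the crossings,
form a connected spanning surface of $L$.
We regard these two surfaces, $S_b$ and $S_w$, as properly embedded in $M$.
Each meets every torus of $\partial M$ in a single longitude,
and they intersect transversely along the crossing arcs.
The crossing arcs cut them into disks, called {\it faces}, one for each region.
The face of an $m$-gonal region is a $2m$-gon, in which
$m$ {\it crossing sides} (the crossing arcs at the vertices)
alternate with $m$ {\it boundary sides} (arcs in $\partial M$ along the edges).
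Cutting $M$ along $S_b\cup S_w$ leaves two $3$-balls,
$P_+$ above the diagram and $P_-$ below it,
and each face appears once on the boundary of each ball.

\begin{lemma}
\label{lem:faces}
On each of $\partial P_+$ and $\partial P_-$,
a black face and a white face have at most one side in common.
\end{lemma}

\begin{proof}
The four faces at a crossing arc divide its neighborhood into four sectors,
one for each half-edge of $D$ at the crossing.
The sector of a half-edge lies between the faces of the two regions
adjacent to that half-edge.
It belongs to $P_+$ if the half-edge passes under, and to $P_-$ if it passes over.
Now two regions share at most one edge,
and, as $D$ is alternating, this edge passes under at one end and over at the other.
Hence the two faces bound at most one sector in each ball.
\end{proof}

A {\it black wall} is a component of $p^{-1}(S_b)$.
Being a connected, properly embedded surface in a simply connected $3$-manifold,
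it is two-sided and separates $\tM$.
Let $T_b$ be the graph whose vertices are the components of $\tM\setminus p^{-1}(S_b)$
and whose edges are the black walls.
It is connected and every edge separates it.
Thus $T_b$ is a tree, on which $G$ acts.
{\it White walls} and the tree $T_w$ are defined in the same way.
Lifts of faces and of crossing arcs to $\tM$ keep their names.

A map of graphs, taking vertices to vertices and edges to edges,
is an {\it immersion} if it is injective on the half-edges at each vertex.
An immersion sends paths without backtracking to paths without backtracking.
Hence an immersion of a connected graph is $\pi_1$-injective,
and it is injective if the target is a tree.

\begin{proposition}
\label{prop:walls}
{\rm (1)} The crossing sides of a face in $\tM$
lie in pairwise distinct walls of the opposite color.

{\rm (2)} The intersection of a black wall and a white wall
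is empty or a single crossing arc.
\end{proposition}

\begin{proof}
(1) By symmetry, it is enough to treat white faces.
Let $N$ be a thin regular neighborhood of $S_b$,
let $V$ be the closure of $M\setminus N$, and set $S'=N\cap V$.
The white faces cut $V$ into the two balls $P_\pm$,
and they cut $S'$ into disks, the black faces of these balls.
So $V$ and $S'$ are homotopy equivalent to the graphs $\Theta$ and $\Delta$
dual to these decompositions,
and the inclusion $S'\to V$ corresponds to the natural map $\Delta\to\Theta$.
Lemma~\ref{lem:faces} says exactly that this map is an immersion.
Hence each component of $S'$ is $\pi_1$-injective in $V$.
It is $\pi_1$-injective in $N$ too, since it covers $S_b$.
By van Kampen's theorem, $G$ is therefore an amalgamated product or an HNN extension
with $\pi_1(V)$ as a vertex group,
and so $\pi_1(V)\to G$ is injective (cf.~\cite{SW}).
Thus each component $\tilde V$ of $p^{-1}(V)$ is simply connected,
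and the graph $\tilde\Theta$ dual to the white faces in $\tilde V$ is a tree.

Let $F$ be a white face meeting $\tilde V$,
and let $\Sigma$ be a black wall containing a side of $F$.
Since $\Sigma$ separates $\tM$,
just one of its two parallel copies in $p^{-1}(S')$ lies in $\tilde V$.
The dual graph of this copy is connected and immerses in the tree $\tilde\Theta$,
so it embeds.
Its edges are the crossing arcs in $\Sigma$,
and those which are sides of $F$ are all sent to the edge $F$ of $\tilde\Theta$.
Hence $\Sigma$ contains only one side of $F$.

(2) Consider the connected graph whose vertices are the faces in a white wall
and whose edges are the crossing arcs in that wall.
Map it to $T_b$, sending each face to the vertex containing its interior
and each crossing arc to the black wall containing it.
By (1), this map is an immersion, hence injective.
\end{proof}

\section{A criterion for geometric finiteness}
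\label{sec:gf}

We use the following characterization, due to Beardon-Maskit~\cite{BM},
in the form given by Bowditch~\cite{Bowditch}.
A Kleinian group $\Gamma$ with limit set $\Lambda$ is geometrically finite
if and only if every $\xi\in\Lambda$ is either
\begin{itemize}
\item[-] {\it conical}: a sequence in a $\Gamma$-orbit converges to $\xi$
within bounded distance of a geodesic ray; or
\item[-] {\it bounded parabolic}: the stabilizer $\Gamma_\xi$ contains a parabolic element,
and $(\Lambda\setminus\{\xi\})/\Gamma_\xi$ is compact.
\end{itemize}
Let $d$ be the hyperbolic metric and $\rho\ge d$ the induced path metric on $\tM$.

\begin{proposition}
\label{prop:gf}
Let $\Gamma$ be a non-elementary, finitely generated subgroup of $G$,
with word length $|\cdot|$.
Suppose there are $o\in\tM$ and $\kappa>0$ such that
$\rho(o,go)\ge\kappa|g|$ for all $g\in\Gamma$.
Then $\Gamma$ is geometrically finite.
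\end{proposition}

\begin{proof}
Two points of a horosphere at hyperbolic distance $t$
are joined on the horosphere by a path of length $2\sinh(t/2)$.
This function of $t\ge0$ is superadditive and not less than $t$.
So, by diverting a geodesic segment around the horoballs it enters, we obtain
\begin{equation}
\label{eq:metrics}
\rho(x,y)\le 2\sinh\bigl(d(x,y)/2\bigr)\le e^{d(x,y)/2}
\qquad (x,y\in\tM).
\end{equation}

\begin{claim}
\label{claim:near}
There is a constant $K$ such that $d(x,\Gamma o)\le K$
whenever $x\in\tM$ lies on a geodesic of $\HH^3$ with both endpoints in $\Lambda$.
\end{claim}

\begin{proof}
Suppose first that $x\in\tM\setminus\Gamma o$ lies on a geodesic segment $[go,g'o]$
with $g,g'\in\Gamma$.
A shortest word for $g^{-1}g'$ gives orbit points $go=o_0,o_1,\dots,o_n=g'o$
such that $\rho(o_k,o_l)\ge\kappa|k-l|$ and $d(o_k,o_{k+1})\le\lambda$,
where $\lambda$ is the largest displacement of $o$ by a generator.
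Choose $m$ so as to minimize $r:=\rho(x,o_m)$.
Then $\kappa|k-m|\le\rho(o_k,o_m)\le2\rho(x,o_k)$, and so
\[
\rho(x,o_k)\ge\max\{r,\ \kappa|k-m|/2\}.
\]
Seen from a distance $t>\lambda$ from its center,
a ball of radius $\lambda$ has angular radius $\arcsin(\sinh\lambda/\sinh t)$.
Hence $\angle_x(o_k,o_{k+1})\le Ce^{-d(x,o_k)}$ for all $k$,
with $C$ depending only on $\lambda$.
By \eqref{eq:metrics},
\[
\pi=\angle_x(o_0,o_n)
\le C\sum_{k=0}^{n-1}\rho(x,o_k)^{-2}
\le C\sum_{j\in\ZZ}\max\{r,\ \kappa|j|/2\}^{-2}.
\]
The last sum tends to $0$ as $r\to\infty$.
Thus $r$ is bounded by a constant $K$ depending only on $\kappa$ and $\lambda$.

A geodesic $l$ with endpoints in $\Lambda$ is a limit of such segments.
So $d(x,\Gamma o)\le K$ holds on $l\cap\operatorname{int}\tM$,
and hence on its closure $l\cap\tM$.
\end{proof}

Let $\xi\in\Lambda$.
If $\xi$ is not the center of a peripheral plane,
then a geodesic from another limit point to $\xi$ contains points of $\tM$ tending to $\xi$.
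By Claim~\ref{claim:near}, $\xi$ is conical.

Suppose $\xi$ is the center of a peripheral plane $H$.
The geodesics issuing from $\xi$ identify $\Lambda\setminus\{\xi\}$,
$\Gamma_\xi$-equivariantly, with a closed subset $Z$ of $H$.
By Claim~\ref{claim:near}, each point of $Z$ is within $K$ of $go$ for some $g\in\Gamma$.
For such $g$, the plane $g^{-1}H$ is one of the finitely many peripheral planes
within $K$ of $o$.
So these elements $g$ lie in finitely many cosets $\Gamma_\xi g_i$,
and $Z/\Gamma_\xi$ is compact.
As $\Lambda$ has no isolated point, $Z$ itself is not compact.
Hence $\Gamma_\xi$ has a non-trivial element, which is parabolic since it preserves $H$.
Thus $\xi$ is bounded parabolic.
\end{proof}

\section{The action of meridian pairs on the dual trees}
\label{sec:action}

The components of $p^{-1}(\partial S_b)$ and $p^{-1}(\partial S_w)$
are called {\it black lines} and {\it white lines}, respectively.

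\begin{lemma}
\label{lem:axis}
For a meridian $\mu$, the following hold.
\begin{enumerate}
\item[\rm(1)]
Every black line in $H(\mu)$ meets every white line in $H(\mu)$.
\item[\rm(2)]
The black walls meeting $H(\mu)$ are the edges of a line $\Ax_b(\mu)$ in $T_b$,
which $\mu$ translates by one edge.
Likewise, the white walls meeting $H(\mu)$ form such a line $\Ax_w(\mu)$ in $T_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S_b$ meets each boundary torus in a single longitude,
the black lines in $H(\mu)$ are $\ell_j=\mu^j(\ell_0)$ $(j\in\ZZ)$,
and they cut $H(\mu)$ into strips, the $j$-th bounded by $\ell_j$ and $\ell_{j+1}$.
A white line is a bi-infinite chain of boundary sides of white faces,
and it crosses a black line exactly at the ends of these sides.
By Proposition~\ref{prop:walls}(1),
the two ends of a side lie in different black walls.
So each side runs across a strip from one black line to the next,
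and the white line passes through all the strips in order.
This proves (1).

It also shows that $\ell_j$ and $\ell_{j+1}$ lie in different walls for every $j$.
Hence the vertices of $T_b$ containing the successive open strips
form a bi-infinite path without backtracking,
whose edges are the walls containing the lines $\ell_j$.
This path is a line, and $\mu$ shifts it by one edge.
The same argument applies with the colors exchanged.
\end{proof}

\begin{proposition}
\label{prop:ping-pong}
A meridian pair $\{\mu_1,\mu_2\}$ is good if,
in at least one of the trees $T_b$ and $T_w$,
the axes of $\mu_1$ and $\mu_2$ have no common edge.
\end{proposition}

\begin{proof}
We may assume that the tree is $T_b$.
Let $[v_1,v_2]$ be the shortest path from $\Ax_b(\mu_1)$ to $\Ax_b(\mu_2)$,
possibly a single vertex.
For a letter $s=\mu_i^{\pm1}$, let $e_s$ be the edge $[v_i,sv_i]$ of $\Ax_b(\mu_i)$.
These four edges are distinct, and each meets $[v_1,v_2]$ in just one vertex.
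Let $B_s$ be the set of vertices separated from $[v_1,v_2]$ by the midpoint of $e_s$.
The four sets $B_s$ are disjoint and do not contain $v_1$,
and $s$ maps the complement of $B_{s^{-1}}$ onto $B_s$.
Thus $sv_1\in B_s$, and $sB_t\subsetneq B_s$ for every letter $t\ne s^{-1}$.
For a reduced word $g=s_1\cdots s_n$ with $n\ge1$, it follows that
\[
gv_1\in s_1\cdots s_{n-1}B_{s_n}\subsetneq\dots\subsetneq s_1B_{s_2}
\subsetneq B_{s_1}\not\ni v_1 .
\]
So at least $n$ edges separate $v_1$ from $gv_1$.
In particular, $\{\mu_1,\mu_2\}$ is a free basis of $\Gamma=\langle\mu_1,\mu_2\rangle$.

Let $N$ be a regular neighborhood of $S_b$.
By compactness, there is $\kappa>0$ such that any path
traversing a component of $p^{-1}(N)$ from one side to the other
has length at least $\kappa$.
Pick $o\in\tM\setminus p^{-1}(N)$ in the component $v_1$ of $\tM\setminus p^{-1}(S_b)$.
A path in $\tM$ from $o$ to $go$ traverses at least $|g|$ components of $p^{-1}(N)$,
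and so $\rho(o,go)\ge\kappa|g|$.
By Proposition~\ref{prop:gf}, $\Gamma$ is geometrically finite.
\end{proof}

\begin{corollary}
\label{cor:diagonal}
An arc across a region of $D$, joining two edges with no common vertex, is good.
\end{corollary}

\begin{proof}
We may assume that the region is white.
The arc lifts to a white face $F$,
where it joins boundary sides $\delta_1\subset H(\mu_1)$ and $\delta_2\subset H(\mu_2)$
for some meridians $\mu_1,\mu_2$.
The vertex $v$ of $T_b$ containing the interior of $F$ lies on $\Ax_b(\mu_i)$,
and the two edges of this axis at $v$ are the black walls through the ends of $\delta_i$.
By assumption, the four ends lie on four different crossing sides of $F$.
So the four walls are distinct by Proposition~\ref{prop:walls}(1).
As the intersection of two lines in a tree is connected,
the axes meet only in $v$, and Proposition~\ref{prop:ping-pong} applies.
\end{proof}

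\section{Proof of Theorems~\ref{thm:2-bridge} and~\ref{thm:alternating}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
Let $\gamma$ be an essential proper path which is not good,
and let $\{\mu_1,\mu_2\}$ be a pair it represents.
By Proposition~\ref{prop:ping-pong}, the axes of $\mu_1$ and $\mu_2$
share an edge in $T_b$ and an edge in $T_w$.
That is, there are a black wall $\Sigma_b$ and a white wall $\Sigma_w$,
each of which meets both $H(\mu_1)$ and $H(\mu_2)$.
By Lemma~\ref{lem:axis}(1), $\Sigma_b\cap\Sigma_w$ also meets these two distinct planes.
By Proposition~\ref{prop:walls}(2), it is a single crossing arc.
The image of this arc in $M$ represents $\{\mu_1,\mu_2\}$,
and so it is properly homotopic to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2-bridge}]
Up to mirror image, $L$ has the standard prime alternating diagram $D$,
the $4$-plat of the braid
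\[
\sigma_2^{a_1}\sigma_1^{-a_2}\sigma_2^{a_3}\sigma_1^{-a_4}\cdots
\]
with $n\ge2$ factors, where all $a_i\ge1$ and $a_1,a_n\ge2$
(cf.~\cite[Chapter~12]{BZ}).
We draw the braid downwards and number the positions of the strings from the left.
The caps at the top join the positions $1,2$ and $3,4$.
Those at the bottom join $1,2$ and $3,4$ if $n$ is odd,
and $2,3$ and $1,4$ if $n$ is even.
Let $A_i$ be the twist region given by the $i$-th factor.
The crossing arcs in $A_1$ and $A_n$ slide along the strands
to the upper and lower tunnels, respectively.
By Theorem~\ref{thm:alternating}, it remains to show that
the crossing arc at a crossing $c$ of $A_i$ is good when $1<i<n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,thick]
\foreach \y in {0,-1,-3.8,-4.8}{
  \draw (2,\y) to[out=-90,in=90] (3,\y-1);
  \draw[white,line width=5pt] (3,\y) to[out=-90,in=90] (2,\y-1);
  \draw (3,\y) to[out=-90,in=90] (2,\y-1);
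}
\draw (2,-2.8) to[out=-90,in=90] (1,-3.8);
\draw[white,line width=5pt] (1,-2.8) to[out=-90,in=90] (2,-3.8);
\draw (1,-2.8) to[out=-90,in=90] (2,-3.8);
\draw (1,0)--(1,-2.8) (1,-3.8)--(1,-5.8) (2,-2)--(2,-2.8)
      (3,-2)--(3,-3.8) (4,0)--(4,-5.8);
\draw (1,0) arc (180:0:0.5);
\draw (3,0) arc (180:0:0.5);
\draw (1,-5.8) arc (180:360:0.5);
\draw (3,-5.8) arc (180:360:0.5);
\draw[dotted,thin] (0,-2.5)--(5,-2.5);
\draw[red] (1,-2.5)--(2,-2.5) node[midway,above] {$\gamma_1$};
\draw[red] (3,-2.5)--(4,-2.5) node[midway,above] {$\gamma_3$};
\node at (0.7,-3.3) {$c$};
\node at (-0.7,-1) {$A_1$};
\node at (-0.7,-3.3) {$A_2$};
\node at (-0.7,-4.8) {$A_3$};
\end{tikzpicture}
\caption{The case $(a_1,a_2,a_3)=(2,1,2)$ and $i=2$.
The crossing arc at $c$ is properly homotopic to $\gamma_1$,
and Corollary~\ref{cor:diagonal} applies to $\gamma_3$.}
\label{fig:plat}
\end{figure}

The horizontal line just above $c$ is a circle in $S^2=\RR^2\cup\{\infty\}$.
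It meets $D$ in four points $q_1,\dots,q_4$, numbered from the left.
For $j\in\ZZ/4\ZZ$, let $\gamma_j$ be its subarc between the consecutive points
$q_j$ and $q_{j+1}$, viewed as a proper path in $M$ (see Figure~\ref{fig:plat}).
The crossing arc at $c$ is properly homotopic to $\gamma_k$,
where $k=1$ for even $i$ and $k=2$ for odd $i$.

Consider the opposite arc $\gamma_{k+2}$.
One of its ends is $q_4$, which lies on the edge of $D$
from the first crossing of $A_1$ to the last crossing of $A_n$.
The other end, $q_3$ or $q_1$, lies on the edge
from the last crossing of $A_{i-1}$ to the first crossing of $A_{i+1}$.
Since $a_1,a_n\ge2$, these four crossings are distinct.
Hence $\gamma_{k+2}$ is good by Corollary~\ref{cor:diagonal}.

To compare $\gamma_k$ with $\gamma_{k+2}$,
let $x_j\in G$ be the Wirtinger meridian passing under $q_j$ from left to right.
Then $\gamma_j$ represents $\{x_j,x_{j+1}\}$.
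Let $X_j\in\SL(2,\CC)$ be the lift of $x_j$ with trace $2$,
and note that this choice of lifts respects inversion and conjugation.
Such matrices are defined at every level of the braid between crossings.
At the top, $X_1X_2=X_3X_4=I$.
On passing a crossing, the Wirtinger relation replaces two adjacent matrices $(X,Y)$
with $(XYX^{-1},X)$ or $(Y,Y^{-1}XY)$, which leaves their product unchanged.
Hence $X_1X_2X_3X_4=I$ at every level, and therefore
\begin{equation}
\label{eq:trace}
\tr(X_kX_{k+1})=\tr(X_{k+2}X_{k+3}).
\end{equation}
If two parabolic matrices $X,Y$ of trace $2$ have the same fixed point,
then they commute and $\tr(XY)=2$.
Otherwise they are simultaneously conjugate to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\z&1\end{pmatrix},
\qquad\text{where } z=\tr(XY)-2\ne0 .
\]
The good pair $\{x_{k+2},x_{k+3}\}$ does not commute,
so the common value in \eqref{eq:trace} is not $2$.
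Consequently $(x_k,x_{k+1})$ is conjugate to $(x_{k+2},x_{k+3})$ in $\PSL(2,\CC)$,
and $\gamma_k$ is good.
This proves Theorem~\ref{thm:2-bridge}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
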